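\documentclass[a4paper]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\quo}[1]{\overline{#1}}
\newcommand{\suchthat}{\,:\,}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}

\title[Decomposition after an Extension of Coprime Degree]{Division Algebras of Prime Exponent that Decompose after an Extension of Coprime Degree}
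\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\section{Introduction}

Let $p$ be a prime number and let $D$ be a finite dimensional central division algebra of exponent $p$ over a field $F$. One calls $D$ \emph{decomposable} if $D\cong C\otimes_F C'$ for central simple $F$-algebras $C$, $C'$ of degree greater than $1$. We study the \emph{descent question} for this property: if $D$ becomes decomposable over a finite extension of $F$ of degree prime to $p$, is it decomposable over $F$? For $p=2$, this asks whether an indecomposable division algebra admitting an involution of the first kind stays indecomposable over extensions of odd degree.

\medskip

We will show that the answer is negative for every prime $p$ and in every characteristic, even for fields containing an algebraically closed field. There are indecomposable algebras of exponent $2$ and degree $2^9$ which decompose over a cyclic cubic extension. For odd $p$, there are indecomposable algebras of exponent $p$ and degree $p^4$ which decompose over a quadratic extension; see Corollary~\ref{CR:main}. In fact, \emph{every} nontrivial finite separable extension $\ell/k$ destroys the indecomposability of some algebra of exponent $p$ over a function field over $k$, see Theorem~\ref{TH:main}.

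It follows that Karpenko's sufficient condition for indecomposability, the presence of torsion in the second Chow group of the Severi--Brauer variety, is not a necessary one in prime exponent. This is explained in Section~\ref{sec:chow}.

\medskip

We recall some background. The first indecomposable algebras of exponent $2$ and non-prime degree were found by Amitsur, Rowen and Tignol \cite{ART}. Examples of odd prime exponent are due to Tignol \cite{Tignol}, and further ones to Jacob \cite{Jacob} and Karpenko \cite{Karpenko95}, \cite{Karpenko98}; see \cite{ABGV} for a survey. The known results in prime exponent point towards a positive answer to the descent question. Karpenko's condition survives extensions of degree prime to $p$, so the generic algebras he considers stay indecomposable over all of them. McKinnie \cite{McKinnie} proved the same for a generic abelian crossed product of exponent $p$ and degree $p^2$. For $p=2$, one may also compare the odd degree descent theorems for isomorphism of hermitian forms \cite{BL} and for Pfister forms \cite{Rost}.

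The closest earlier result in the other direction is due to Brussel \cite{Brussel}. He found indecomposable algebras of $p$-power degree over discretely valued henselian fields which decompose after an extension of degree prime to $p$. These examples rely on the arithmetic of the residue field, and their exponent is not prime. To the best of our knowledge, the question for prime exponent has remained open for every $p$.

\section{Indecomposable Corestrictions}

\label{sec:main}

Throughout, $p$ is a prime number. We put $b=1$ if $p$ is odd and $b=2$ if $p=2$, and we fix an integer $r>b$. Central simple algebras are finite dimensional. By a central simple subalgebra of such an algebra, we mean a simple subalgebra with the same center. By the double centralizer theorem, a central division algebra $D$ is decomposable if and only if it has a central simple subalgebra of degree different from $1$ and $\deg D$.

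\medskip

Our main result is:

\begin{thm}\label{TH:main}
Let $\ell/k$ be a separable field extension of degree $n$ with Galois closure $\tk$. There exist a finitely generated field extension $F/k$ and a central division $F$-algebra $D$ of exponent $p$ and degree $p^{rn}$ with the following properties.
\begin{enumerate}
\item[(i)] $D\otimes_k\tk$ is a division algebra, and it is a tensor product of $n$ central simple algebras of degree $p^r$ over the field $F\otimes_k\tk$.
\item[(ii)] Let $k\subseteq k'\subseteq\tk$ be an intermediate field. Then $D\otimes_k k'$ has a central simple subalgebra of degree $d$ if and only if $d=p^{re}$, where $e$ is the $k'$-dimension of an ideal of $\ell\otimes_k k'$.
\end{enumerate}
In particular, $D$ is indecomposable, whereas $D\otimes_k\ell$ is decomposable when $n>1$.
\end{thm}

This settles the descent question:

\begin{cor}\label{CR:main}
Let $k_0$ be any field and let $n>1$ be prime to $p$. There exist a finitely generated extension $F/k_0$, a cyclic extension $L/F$ of degree $n$, and an indecomposable central division $F$-algebra $D$ of exponent $p$ and degree $p^{rn}$ such that $D\otimes_FL$ is a tensor product of $n$ algebras of degree $p^r$.
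\end{cor}

\begin{proof}
Let $\ell=k_0(x_1,\dots,x_n)$ and let $k$ be the subfield fixed by the cyclic shift of the variables. Apply Theorem~\ref{TH:main} and take $L=F\otimes_k\ell$.
\end{proof}

The examples in the introduction are obtained with $(r,n)=(3,3)$ for $p=2$, and with $(r,n)=(2,2)$ for odd $p$.

\medskip

The algebra $D$ will be a corestriction, so that $A=D\otimes_k\tk$ is a tensor product of $n$ factors permuted by $\Gal(\tk/k)$. The algebra $A$ carries a valuation for every ordering of a lattice of rank $rn$. We first show that, for each of these valuations, a central simple subalgebra of $A$ has the same value group as the product of some of the $n$ factors. We then move the ordering along a path and show that this set of factors cannot change. If the subalgebra is defined over $F$, the set must therefore be Galois invariant.

Several ingredients are borrowed. The factors are generic abelian crossed products in the sense of Amitsur and Saltman \cite{AS}, presented by means of group algebras as in \cite{Rosset}. Lemma~\ref{LM:commuting} is a form of the non-degeneracy conditions used to prove indecomposability in \cite{ART}, \cite{Saltman} and \cite{Tignol}, and the lattice $X$ below comes from a coflasque resolution as in \cite{CTS}. Following initial forms along a path of weights is familiar from the theory of Gr\"obner fans \cite{MR}.

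\subsection{Preliminary Results}

\label{subsec:prelim}

Let $V$ be the group $\Z^r/p\Z^r$, written multiplicatively, and denote the image of $\lambda\in\Z^r$ in $V$ by $\quo{\lambda}$. Let $\frakm$ be the augmentation ideal of the group algebra $\F_p[V]$. The map $\sigma\mapsto\sigma-1$ induces an isomorphism $V\cong\frakm/\frakm^2$. If $W\leq V$ is a subgroup with basis $\tau_1,\dots,\tau_e$, then $\sum_{\tau\in W}\tau=\prod_j(\tau_j-1)^{p-1}$, and this element generates the ideal of $W$-invariants of $\F_p[V]$. Hence
\begin{equation}\label{EQ:invariants}
\F_p[V]^W\subseteq\frakm^{(p-1)e}.
\end{equation}

Let $P$ be the free abelian group on symbols $[a]$, $a\in\frakm$, with $V$ acting by $\sigma[a]=[\sigma a]$. Define the $V$-lattice $X$ by the exact sequence
\[
0\to X\to P\xrightarrow{\ \varphi\ }\frakm\to 0,\qquad \varphi([a])=a.
\]
Then $pP\subseteq X$. Since $r\geq 2$, the group $V$ acts faithfully on $\frakm$, and therefore also on $P$ and $X$.

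\begin{lem}\label{LM:coflasque}
Let $W$ be a finite group acting on $X$ through a homomorphism $W\to V$. Then $\HH^1(W,X)=0$.
\end{lem}

\begin{proof}
The map $P^W\to\frakm^W$ is surjective, because $[a]$ is fixed by $W$ whenever $a$ is. Moreover, $\HH^1(W,P)=0$ because $P$ is a permutation lattice. The lemma follows from the long exact cohomology sequence.
\end{proof}

Consider the semidirect product $P\rtimes\Z^r$, in which $(y,\lambda)(y',\lambda')=(y+\quo{\lambda}y',\lambda+\lambda')$. As $\lambda\mapsto\quo{\lambda}-1$ is a $1$-cocycle with values in $\frakm$, the set
\[
\Pi=\{(y,\lambda)\in P\rtimes\Z^r\suchthat \varphi(y)=\quo{\lambda}-1\}
\]
is a subgroup. It is an extension of $\Z^r$ by $X$. The kernel of $\Pi\to V$, $(y,\lambda)\mapsto\quo{\lambda}$, is the abelian group $N=X\times p\Z^r$.

\begin{lem}\label{LM:centralizer}
Let $g\in\Pi\setminus N$. The image in $V$ of the centralizer of $g$ in $\Pi$ has rank at most $b$.
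\end{lem}

\begin{proof}
Write $g=(y,\lambda)$ and $\sigma=\quo{\lambda}\neq 1$. Let $V'$ be the image of the centralizer; it contains $\sigma$. Suppose that $V'$ has rank at least $b+1$.

If $(y',\lambda')$ commutes with $g$, then $(\quo{\lambda'}-1)y=(\sigma-1)y'$. Thus the image of $y$ in $P':=P/(\sigma-1)P$ is fixed by $V'$. The group $P'$ is free on the set of $\langle\sigma\rangle$-orbits in $\frakm$, and $V'$ permutes this basis. The image of $y$ is therefore an integral combination of sums over $V'$-orbits of basis elements.

Let $\psi:P\to\frakm/\frakm^2$ be induced by $\varphi$. Since $V$ acts trivially on $\frakm/\frakm^2$, the map $\psi$ factors through $P'$ and is constant on $V'$-orbits. Let $a\in\frakm$ and let $W$ be its stabilizer in $V'$. The value of $\psi$ on the orbit sum in $P'$ determined by $[a]$ is
\[
[V':W\langle\sigma\rangle]\cdot a \bmod \frakm^2 .
\]
If $W\langle\sigma\rangle\neq V'$, then the index is divisible by $p$ and this value is $0$. Otherwise, $W$ has rank at least $b$. Since $(p-1)b\geq 2$, we get $a\in\frakm^2$ from \eqref{EQ:invariants}, and the value is again $0$.

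It follows that $\psi(y)=0$. This is absurd, because $\varphi(y)=\sigma-1\notin\frakm^2$.
\end{proof}

\begin{lem}\label{LM:commuting}
Let $H_1,H_2\leq\Pi$ be subgroups which centralize each other, and let $V_1$, $V_2$ be their images in $V$. If $V_1V_2=V$, then $V_1=1$ or $V_2=1$.
\end{lem}

\begin{proof}
Suppose that both are nontrivial. By Lemma~\ref{LM:centralizer}, the group $V_2\langle\sigma\rangle$ has rank at most $b$ for every $\sigma\in V_1\setminus\{1\}$. If $V_2$ had rank $b$, this would give $V_1\subseteq V_2$ and $r=b$. Hence $V_2$ has rank at most $b-1$, and so does $V_1$ by symmetry. Then $r\leq 2b-2\leq b$, a contradiction.
\end{proof}

\subsection{The Construction}

\label{subsec:construction}

Let $\Gamma=\Gal(\tk/k)$ and $I=\Hom_k(\ell,\tk)$, a transitive $\Gamma$-set with $n$ elements. Put
\[
G=\Pi^I\qquad\text{and}\qquad\Lambda=(\Z^r)^I .
\]
Then $G/X^I=\Lambda$ and $G/N^I=\Lambda/p\Lambda=V^I$. All projections onto the $i$-th factor are denoted $\pr_i$. For $\lambda\in p\Lambda$, write $t^\lambda$ for the central element $(0,\lambda_i)_{i\in I}$ of $G$.

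The group algebra $\tk[X^I]$ is a ring of Laurent polynomials on which $V^I$ acts faithfully. Let $M$ be its fraction field and let $M_0=M^{V^I}$. The $V^I$-invariant elements of $\tk[X^I]$ are central in $\tk[G]$. By inverting the nonzero ones, we obtain a $\Lambda$-graded ring
\[
S=\bigoplus_{\lambda\in\Lambda}Mg_\lambda ,
\]
where $g_\lambda\in G$ is any lift of $\lambda$. The nonzero homogeneous elements of $S$ form a group $U=M^\times G$, and an element of $U$ of degree $\lambda$ acts on $M$ by conjugation as $\quo{\lambda}\in V^I$. Since $\Lambda$ can be ordered, $S$ is a domain.

Let $L$ be the fraction field of the central subring $Z=\bigoplus_{\lambda\in p\Lambda}M_0t^\lambda$, and define
\[
A=S\otimes_ZL .
\]
This is a crossed product: it contains the fraction field $M\otimes_{M_0}L$ of $\tk[N^I]$, which is Galois over $L$ with group $V^I$, and any transversal of $N^I$ in $G$ is a basis of $A$ over that field. Being a domain, $A$ is a central division $L$-algebra of degree $p^{rn}$.

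The same procedure applied to $k[\Pi]$ yields a division algebra $B$ of degree $p^r$, whose center we denote by $E$.

\begin{lem}\label{LM:exponent}
The algebra $B$ has exponent $p$.
\end{lem}

\begin{proof}
For $\sigma\in V$, choose a lift $h_\sigma=(y_\sigma,\lambda_\sigma)\in\Pi$. The crossed product $B$ is defined by the $N$-valued cocycle
\[
h_\sigma h_\tau h_{\sigma\tau}^{-1}=(y_\sigma+\sigma y_\tau-y_{\sigma\tau},\ \lambda_\sigma+\lambda_\tau-\lambda_{\sigma\tau}).
\]
Its $p$-th power is the coboundary of $\sigma\mapsto(py_\sigma,p\lambda_\sigma)$, and this cochain takes values in $N$ because $pP\subseteq X$. Thus the exponent of $B$ divides $p$. It is not $1$, since $B$ is a noncommutative division algebra.
\end{proof}

For $i\in I$, the inclusion of the $i$-th factor $\Pi\to G$ extends to a $k$-algebra embedding $\iota_i:B\to A$ with $\iota_i(E)\subseteq L$. The subalgebras $B_i=L\cdot\iota_i(B)\cong B\otimes_{E,\iota_i}L$ are central simple and commute with each other. Comparing dimensions gives
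\begin{equation}\label{EQ:product}
A=\bigotimes_{i\in I}B_i\qquad\text{(tensor product over $L$)}.
\end{equation}

The group $\Gamma$ acts on $\tk[G]$ by acting on the coefficients and permuting the factors of $G$. This action extends to $S$ and $A$, and satisfies $\gamma\circ\iota_i=\iota_{\gamma i}$. We set
\[
D=A^\Gamma\qquad\text{and}\qquad F=L^\Gamma .
\]
By Galois descent, $D\otimes_k\tk=A$ and $F\otimes_k\tk=L$. Hence $D$ is a central division $F$-algebra of degree $p^{rn}$. The extension $F/k$ is finitely generated, since it is contained in the fraction field of $\tk[N^I]$.

Let $i_0\in I$ be the inclusion $\ell\subseteq\tk$. Then $\iota_{i_0}$ maps $E$ into the field $L_0=F\otimes_k\ell$. The $B_i$ are the Galois conjugates of $B\otimes_EL_0$, extended to $L$, and $\Gamma$ permutes them in the natural way. By \eqref{EQ:product} and the definition of the corestriction of algebras, $D$ is the corestriction of $B\otimes_EL_0$ from $L_0$ to $F$. Corestriction induces a homomorphism of Brauer groups \cite{Riehm}, so Lemma~\ref{LM:exponent} shows that $D$ has exponent $p$.

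\medskip

The next lemma will allow us to apply Lemma~\ref{LM:commuting} to subgroups of $U$.

\begin{lem}\label{LM:retraction}
For every $i\in I$, the projection $\pr_i:G\to\Pi$ extends to a homomorphism $\rho_i:U\to\Pi$ with $\rho_i(M^\times)\subseteq X$.
\end{lem}

\begin{proof}
The ring $\tk[X^I]$ is factorial with unit group $\tk^\times\times X^I$. We thus have an exact sequence of $V^I$-modules
\[
1\to\tk^\times\times X^I\to M^\times\to\Div\to 0,
\]
where $\Div$ is the free abelian group on the height one primes of $\tk[X^I]$. It is a direct sum of modules of the form $\Z[V^I/W]$. Let $V^I$ act on $X$ through its $i$-th factor. By Shapiro's lemma, $\Ext^1_{\Z[V^I]}(\Div,X)$ is a product of groups $\HH^1(W,X)$, so it vanishes by Lemma~\ref{LM:coflasque}. Consequently, the map $(\alpha,x)\mapsto\pr_i(x)$ on $\tk^\times\times X^I$ extends to a $V^I$-equivariant homomorphism $\theta:M^\times\to X$.

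For $m\in M^\times$ and $g\in G$, put $\rho_i(mg)=\theta(m)\pr_i(g)$. This is well defined because $\theta$ and $\pr_i$ agree on $M^\times\cap G=X^I$. The equivariance of $\theta$ means that $\theta(gmg^{-1})=\pr_i(g)\theta(m)\pr_i(g)^{-1}$, so $\rho_i$ is a homomorphism.
\end{proof}

\subsection{The Case of a Single Valuation}

\label{subsec:one-valuation}

In this subsection, we fix a total ordering $\prec$ of $\Lambda$ which is compatible with addition.

For nonzero $a\in S$, the \emph{support} of $a$ is the set of degrees of its nonzero homogeneous components. Let $v(a)$ be the smallest element of the support and let $\ini(a)\in U$ be the component of that degree. Every element of $A$ has the form $a/z$ with $a\in S$ and $z\in Z$, and the maps just defined extend to a valuation $v:A^\times\to\Lambda$ and a group homomorphism $\ini:A^\times\to U$. The degree of $\ini(a)$ is $v(a)$. The residue ring of $A$ is $M$, and the residue of an element $a$ with $v(a)=0$ is $\ini(a)$. The restriction of $v$ to $L$ has value group $p\Lambda$ and residue field $M_0$.

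Let $C\subseteq A$ be an $L$-subalgebra, necessarily a division algebra, and let $\quo{C}\subseteq M$ be its residue field. The fundamental inequality for valued division rings (see \cite[Chapter~1]{TW}) states that
\[
[A:C]\geq[M:\quo{C}]\,[\Lambda:v(C^\times)]\qquad\text{and}\qquad[C:L]\geq[\quo{C}:M_0]\,[v(C^\times):p\Lambda].
\]
The product of the left hand sides and the product of the right hand sides are both $p^{2rn}$. Therefore
\begin{equation}\label{EQ:defectless}
[C:L]=[\quo{C}:M_0]\,[v(C^\times):p\Lambda].
\end{equation}

For a subset $J\subseteq I$, write
\[
\Lambda_J=\{\lambda\in\Lambda\suchthat\lambda_i\in p\Z^r\text{ for all }i\notin J\}.
\]

\begin{prp}\label{PR:local}
Let $C$ be a central simple subalgebra of $A$. There is a unique subset $J\subseteq I$ such that $v(C^\times)=\Lambda_J$. Moreover, $\deg C=p^{r|J|}$.
\end{prp}

\begin{proof}
Put $C_1=C$ and let $C_2$ be its centralizer, so that $A=C_1\otimes_LC_2$. Let $W_j$ denote the image of $v(C_j^\times)$ in $V^I$. The subgroups $\ini(C_1^\times)$ and $\ini(C_2^\times)$ of $U$ centralize each other. In particular, $\quo{C}_1\subseteq M^{W_2}$ and $\quo{C}_2\subseteq M^{W_1}$. By \eqref{EQ:defectless}, this gives
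\[
[C_1:L]\leq\frac{|V^I|}{|W_2|}\,|W_1|\qquad\text{and}\qquad[C_2:L]\leq\frac{|V^I|}{|W_1|}\,|W_2| .
\]
Since $[C_1:L][C_2:L]=|V^I|^2$, both are equalities. Thus
\begin{equation}\label{EQ:residue}
\quo{C}=M^{W_2}\qquad\text{and}\qquad[C:L]=[V^I:W_2]\,|W_1| .
\end{equation}

We claim that $W_1W_2=V^I$. The argument is a standard one; compare \cite[\S1]{JW}. Let $m\in M^\times$ be fixed by $W_1W_2$. By \eqref{EQ:residue}, $m$ is the residue of some $c\in C$ with $v(c)=0$. Let $f\in L[T]$ be the minimal polynomial of $c$ over the center $L$ of $C$. By Wedderburn's factorization theorem \cite[(16.9)]{Lam}, we have $f=(T-c_1)\cdots(T-c_d)$ in $C[T]$, where each $c_j$ is conjugate to $c$ under $C^\times$. Each $c_j$ has value $0$, and its residue lies in the $W_1$-orbit of $m$, hence equals $m$. The coefficients of $f$ therefore lie in the valuation ring of $L$, and reducing $f$ shows that $(T-m)^d\in M_0[T]$. So $m$ has no Galois conjugate over $M_0$ other than itself, that is, $m\in M_0$. The claim follows by Galois theory.

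Now let $i\in I$. The subgroups $\rho_i(\ini(C_1^\times))$ and $\rho_i(\ini(C_2^\times))$ of $\Pi$ centralize each other. Since $\rho_i(M^\times)\subseteq X$, their images in $V$ are $\pr_i(W_1)$ and $\pr_i(W_2)$, and these generate $V$ by the claim. By Lemma~\ref{LM:commuting}, one of them is trivial. Let
\[
J=\{i\in I\suchthat\pr_i(W_2)=1\}.
\]
Then $W_1\subseteq V^J$ and $W_2\subseteq V^{I\setminus J}$, and both inclusions are equalities because $W_1W_2=V^I$. As $v(C^\times)$ contains $p\Lambda$, we conclude that $v(C^\times)=\Lambda_J$. This equation determines $J$, and \eqref{EQ:residue} gives $[C:L]=p^{2r|J|}$.
\end{proof}

\subsection{Varying the Valuation}

\label{subsec:varying}

Fix a central simple subalgebra $C$ of $A$. We now write $v_\prec$ and $J(\prec)$ for the valuation and the subset of $I$ attached to an ordering $\prec$ in \ref{subsec:one-valuation}. By Proposition~\ref{PR:local}, the cardinality of $J(\prec)$ does not depend on $\prec$.

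Let $\Omega$ be the set of homomorphisms $w:\Lambda\to\R$ whose values on the standard basis of $\Lambda$ are algebraically independent over $\Q$. Each $w\in\Omega$ is injective, and so defines an ordering of $\Lambda$. We denote the corresponding valuation and subset by $v_w$ and $J(w)$.

\begin{prp}\label{PR:global}
The set $J(w)$ is the same for all $w\in\Omega$.
\end{prp}

\begin{proof}
Let $w,w'\in\Omega$. By comparing each of them with a sufficiently general third element of $\Omega$, we may assume that the $2rn$ values of $w$ and $w'$ on the standard basis are algebraically independent. Then $u=w'-w$ is injective, and
\[
w(\lambda)w'(\mu)-w(\mu)w'(\lambda)\neq 0
\]
for all linearly independent $\lambda,\mu\in\Lambda$, because the left hand side is a nonzero integral polynomial in these values. It follows that for every $s\in\R$, the kernel of
\[
w_s=w+su=(1-s)w+sw'
\]
is a cyclic subgroup of $\Lambda$.

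Let $\prec_s^+$ and $\prec_s^-$ be the orderings of $\Lambda$ obtained by pulling back the lexicographic ordering of $\R^2$ along $(w_s,u)$ and $(w_s,-u)$, respectively. Write $v_s^\pm$ and $J_s^\pm$ for the associated valuations and subsets of $I$.

\smallskip

We first show that $J_s^+=J_s^-$. For nonzero $a\in S$, both $w_s(v_s^+(a))$ and $w_s(v_s^-(a))$ are equal to the minimum of $w_s$ on the support of $a$. Hence $w_s\circ v_s^+=w_s\circ v_s^-$ on $A^\times$. Applying this to $C^\times$, we obtain
\[
\Lambda_{J_s^+}+\ker w_s=\Lambda_{J_s^-}+\ker w_s .
\]
Suppose that some $i\in I$ lies in exactly one of $J_s^+$, $J_s^-$, and project this equality to the $i$-th factor of $V^I$. One side has image $V$, while the other has cyclic image. This is impossible since $r\geq 2$. We may therefore write $J_s=J_s^+=J_s^-$.

\smallskip

Next, we show that $s\mapsto J_s$ is locally constant. Fix $s$, and choose $c_1,\dots,c_m\in C^\times$ whose values under $v_s^+$ generate $\Lambda_{J_s}$ modulo $p\Lambda$. Multiplying by nonzero elements of $Z$ changes the values only by elements of $p\Lambda$, so we may assume that all $c_j$ lie in $S$. Their supports are finite. Thus, for all sufficiently small $\varepsilon>0$, the function $w_{s+\varepsilon}=w_s+\varepsilon u$ attains its minimum on the support of $c_j$ at $v_s^+(c_j)$ and nowhere else. This means that $v_{s+\varepsilon}^+(c_j)=v_s^+(c_j)$ for all $j$. Hence $J_s\subseteq J_{s+\varepsilon}$, and equality holds because the two sets have the same cardinality. The same argument with $v_s^-$ shows that $J_{s-\varepsilon}=J_s$ for all sufficiently small $\varepsilon>0$.

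\smallskip

Since $\R$ is connected, $J(w)=J_0=J_1=J(w')$.
\end{proof}

\subsection{Proof of Theorem~\ref{TH:main}}

Let $F$ and $D$ be as in \ref{subsec:construction}. We saw there that $D$ has the required degree and exponent, and (i) is \eqref{EQ:product}.

To prove (ii), put $\Gamma'=\Gal(\tk/k')$. Then $D\otimes_kk'=A^{\Gamma'}$ is a division algebra with center $L^{\Gamma'}$. By Galois descent, its central simple subalgebras correspond to the $\Gamma'$-stable central simple subalgebras of $A$, and the correspondence preserves degrees. Similarly, the ideals of $\ell\otimes_kk'$ of dimension $e$ correspond to the $\Gamma'$-stable subsets of $I$ with $e$ elements.

If $J\subseteq I$ is stable under $\Gamma'$, then so is the subalgebra $\bigotimes_{i\in J}B_i$ of $A$, and its degree is $p^{r|J|}$.

Conversely, let $C$ be a $\Gamma'$-stable central simple subalgebra of $A$. Choose $w\in\Omega$ and let $\gamma\in\Gamma'$. As $\gamma$ permutes the standard basis of $\Lambda$, the map $w'=w\circ\gamma^{-1}$ also lies in $\Omega$. The automorphism $\gamma$ of $S$ takes the component of degree $\lambda$ to the component of degree $\gamma\lambda$, so
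\[
v_{w'}(\gamma a)=\gamma\, v_w(a)\qquad\text{for all }a\in A^\times .
\]
Since $\gamma C=C$, it follows that $J(w')=\gamma J(w)$. On the other hand, $J(w')=J(w)$ by Proposition~\ref{PR:global}. Thus $J(w)$ is stable under $\Gamma'$, and $\deg C=p^{r|J(w)|}$ by Proposition~\ref{PR:local}. This proves (ii).

The last assertion of the theorem follows from (ii), because the field $\ell$ has no nontrivial ideals, while $\ell\otimes_k\ell$ has an ideal of dimension $1$ over $\ell$.
\qed

\section{Codimension $2$ Cycles}

\label{sec:chow}

Let $\SB(D)$ denote the Severi--Brauer variety of a central simple algebra $D$. Karpenko \cite[\S5]{Karpenko98} proved that if $D$ is a decomposable division algebra of prime exponent, then the Chow group $\CH^2(\SB(D))$ is torsion-free. Theorem~\ref{TH:main} shows that the converse fails, for every $p$, among algebras of non-prime degree.

\begin{thm}\label{TH:chow}
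Let $D$ be as in Corollary~\ref{CR:main}. Then $\CH^2(\SB(D))$ is torsion-free, although $D$ is indecomposable.
\end{thm}

\begin{proof}
Let $\xi$ be a torsion element. It vanishes over a maximal subfield of $D$, where $\SB(D)$ becomes a projective space. It also vanishes over $L$, by Karpenko's theorem. By restriction and transfer, $\xi$ is killed by the coprime integers $p^{rn}$ and $n$. Hence $\xi=0$.
\end{proof}

More generally, decomposability in exponent $p$ cannot be characterized by the vanishing of any class which is compatible with scalar extension and lies in a group on which extensions of degree prime to $p$ act injectively. This applies, for instance, to invariants with values in Galois cohomology with $p$-primary coefficients.

\section{Discussion}

\label{sec:discussion}

We close with some comments on the limits of the method.

The proof uses a whole family of valuations, and no single one would do. Indeed, a finite group acts trivially on an ordered abelian group whose ordering it preserves, so the valuations $v_w$ are moved by $\Gamma$. Their restrictions to $F$ split completely in $L$, and $D$ becomes decomposable over each of the corresponding henselizations. What cannot be done is to choose these local decompositions consistently along a path from $w$ to $w\circ\gamma^{-1}$.

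It is also essential that the factors $B_i$ are large. When the path crosses a wall, the value group of a subalgebra is preserved modulo a cyclic group, and we need this to be too small a change to exchange two factors. For factors of degree $p$, the conclusion itself is false. If $F$ contains a primitive $p$-th root of unity, then by a theorem of Rosset and Tate \cite{RT}, the corestriction of a symbol algebra of degree $p$ along an extension of degree $n$ is a tensor product of $n$ symbol algebras.

For this reason, our examples do not become products of algebras of degree $p$ over $L$, and the following variant of the descent question is not addressed here.

\begin{que}
Let $D$ be a central division $F$-algebra which becomes a tensor product of algebras of degree $p$ over an extension of degree prime to $p$. Is $D$ a tensor product of algebras of degree $p$?
\end{que}

Nor do we claim that $p^4$ and $2^9$ are the smallest degrees in which descent fails. They are the smallest ones that the construction provides.

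\end{document}
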